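# Analytic Type I Error Control for Graph-Based Change-point Detection on the Whole Scan Range and for Every Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge-count scans on a similarity graph are calibrated by a Gaussian limit. That limit needs conditions on the graph, and it covers only candidates a fixed fraction away from the ends of the sequence. We give an analytic formula for the permutation distribution of the max-type scan whose error at threshold $b$ is at most $Cb^{-2/5}$. The constant is absolute: the bound holds for every sample size, every graph and every scan range, including the untrimmed one. For directed $k$-nearest neighbor graphs with $k$ bounded, or with in-degrees at most $n/(\log n)^{20}$, a simplified formula can be evaluated in $O(nk+n\log n)$ time. We deduce an extension of the limit theorem of Liu and Chen to the whole range, under weaker conditions, and an explicit Gumbel limit.

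## I. Introduction

Given observations $\mathbf y_1,\dots,\mathbf y_n$, change-point detection tests the hypothesis $H_0$ that they share one distribution against the alternative that the distribution changes after an unknown time $\tau$. For high-dimensional data, graph-based methods [2], [3] count the edges of a similarity graph on each side of a candidate $t$, and maximize a standardized count over $n_0\le t\le n_1$.

Liu and Chen [1] made this approach fast by using a directed approximate $k$-nearest neighbor ($k$-NN) graph. Their main result, [1, Theorem 3], states that the two components $Z_w([nu])$ and $Z_{\rm diff}([nu])$, $0<u<1$, of the statistic converge to independent Gaussian processes in finite dimensional distributions. It assumes $k\asymp n^\beta$ with $\beta<1/4$, and
$$\sum_e|A_e||B_e|=o((nk)^{3/2}),\quad \sum_e|A_e|^2=o(kn^{3/2}),\quad \sum_i|D_i|^2-nk^2\asymp\sum_i|D_i|^2. \tag{1}$$
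Here $|D_i|$ is the in-degree of node $i$, and $A_e,B_e$ are the first and second edge neighborhoods of the edge $e$.

The conditions on the graph have since been studied closely. Zhu and Chen [4] weakened them for two-sample tests, and Chu and Chen [5] proved tightness. References [6], [7] characterized normality at a single split with independent labels. The closest work is that of Wu, Cai, Chen and Zhou [8]. They prove process convergence when no eigenvalue of the centered adjacency matrix and no centered degree dominates. They also give a spectral approximation when a few eigenvalues dominate. Both results exclude dominant hubs and require $n_0/n$ and $n_1/n$ to converge in $(0,1)$. Yet a recent change lies near the end of the sequence, and [1, Table I] shows the analytic critical values deteriorating as $n_0$ decreases.

For scalar sums, untrimmed maxima obey the Darling–Erdős theorem [9], which has permutation versions [10]. Einmahl [11] and Dierickx and Einmahl [12], following Feller, showed that truncated variances give the right normalization under two moments. We borrow this idea, and their separate treatment of the few time scales where the truncation matters. We also use the rule that an exceedance rate equals drift times density, a heuristic of Aldous [13]. Extremes of a fixed Gaussian chaos process are treated in [14]; we need estimates that are uniform in the coefficients and the dimension.

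In this paper, we calibrate the scan at high thresholds with no condition on the graph or the range (Theorem 1). We then give a fast version for $k$-NN graphs (Theorem 2) and a limit theorem that contains [1, Theorem 3] (Theorem 3). Section IV shows that under (1) the untrimmed scan is not distribution free, so the calibration has to depend on the graph.

## II. The Statistic

Let $G$ be a directed graph on $n\ge4$ nodes without loops or repeated edges. An undirected graph is covered by orienting its edges. We call $G$ a *directed $k$-NN graph* if all out-degrees equal $k\ge1$, and we then write $\Delta=\max_i|D_i|$.

Under the permutation null, $G$ is fixed and the nodes are put in a uniformly random order. Let $S_t$ be the set of the first $t$ nodes. Let $R_{G,1}(t)$ and $R_{G,2}(t)$ count the edges inside $S_t$ and inside its complement. For $2\le t\le n-2$, let $Z_w(t)$ and $Z_{\rm diff}(t)$ be the standardized versions of
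$$R_w(t)=\frac{n-t-1}{n-2}R_{G,1}(t)+\frac{t-1}{n-2}R_{G,2}(t),\qquad R_{\rm diff}(t)=R_{G,1}(t)-R_{G,2}(t).$$
The max-type statistic is $M(t)=\max(Z_w(t),|Z_{\rm diff}(t)|)$.

We use the standard double centering, as in [8]. Let $A_{ij}\in\{0,1,2\}$ count the edges between $i$ and $j$, and put
$$d_i=\sum_jA_{ij},\qquad \gamma_i=\frac{d_i-|G|/(n-1)}{n-2},\qquad \tilde A_{ij}=(A_{ij}-\gamma_i-\gamma_j)1_{\{i\ne j\}}.$$
Let $\sigma^2=\sum_{i<j}\tilde A_{ij}^2$, $W=\tilde A/\sigma$ and $\mu_i=\sum_jW_{ij}^2$. Let $a$ be the vector $(d_i-2|G|/n)_i$ scaled to unit length. If $\sigma=0$, we set $W=0$ and $Z_w=0$. If all $d_i$ are equal, we set $a=0$ and $Z_{\rm diff}=0$.

The rows of $\tilde A$ sum to zero, so its sums over the pairs in $S_t$ and over the pairs in the complement agree. Substituting gives
$$Z_w(t)=\frac{\sum_{i<j;\ i,j\in S_t}W_{ij}}{\sqrt{\kappa_w(t,t)}},\qquad Z_{\rm diff}(t)=\frac{\sum_{i\in S_t}a_i}{\sqrt{\kappa_d(t,t)}}. \tag{2}$$
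In the nondegenerate case, the covariances of the numerators at $t\le t'$ are
$$\kappa_w(t,t')=\frac{t(t-1)(n-t')(n-t'-1)}{n(n-1)(n-2)(n-3)},\qquad \kappa_d(t,t')=\frac{t(n-t')}{n(n-1)}.$$

## III. Analytic Type I Error Control

We approximate
$$F(b_1,b_2)=\mathsf P\Big(\max_{n_0\le t\le n_1}Z_w(t)\le b_1,\ \max_{n_0\le t\le n_1}|Z_{\rm diff}(t)|\le b_2\Big).$$
The tail probability of $\max M(t)$ is $1-F(b,b)$.

A short segment is unlikely to contain a large hub, and a very short one is unlikely to contain an edge. We therefore truncate the coefficients according to the position $u=t/n$:
$$W^u_{ij}=W_{ij}1_{\{\max(\mu_i,\mu_j,1/\sigma)\le u(1-u)\}},\qquad a^u_i=a_i1_{\{a_i^2\le u(1-u)\}}.$$

For a symmetric matrix $V$, let $Q_V(z)=\frac12(z^TVz-\operatorname{tr}V)$. With $g\sim N(0,I_n)$, let $f_V$ be the density of $Q_V(g)$, and let $\phi_v$ be the $N(0,v)$ density. On $(0,\infty)$ we take $f_V=0$ if $V=0$, and $\phi_0=0$. Define
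$$\lambda(V,\mathbf v)=b_1f_V(b_1)+b_2\,\phi_{|\mathbf v|^2}(b_2)\,\mathsf P\big(Q_V(g)\le b_1\ \big|\ |\mathbf v^Tg|>b_2\big),$$
$$\Lambda(b_1,b_2)=\int_{n_0/n}^{n_1/n}\lambda(W^u,a^u)\,\frac{du}{u(1-u)}.$$
The first term of $\lambda$ is zero if $b_1=\infty$. The second is zero if $b_2=\infty$ or $\mathbf v=0$.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $n\ge4$, every graph $G$, all $2\le n_0\le n_1\le n-2$, and all $b_1,b_2\in[1,\infty]$ with $b=\min(b_1,b_2)<\infty$,*
$$\big|F(b_1,b_2)-e^{-\Lambda(b_1,b_2)}\big|\le Cb^{-2/5}.$$

The proof is in Supplements A and B. We cut the range into unit blocks on the scale $\log\{u/(1-u)\}$. A node is neither negligible nor effectively Gaussian only near one value of $u(1-u)$. As the squared coefficients have bounded sum, the errors of Gaussian replacement are summable over the blocks, however many there are. The exceedance rate of the Gaussian quadratic form then follows from two matching capacity bounds, which hold for every spectrum.

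For $k$-NN graphs the eigenvalues are usually not needed. Let $v_w(u)=\sum_{i<j}(W_{ij}^u)^2$, $v_d(u)=|a^u|^2$, and
$$\Lambda_0(b_1,b_2)=\int_{n_0/n}^{n_1/n}\big\{b_1\phi_{v_w(u)}(b_1)+b_2\phi_{v_d(u)}(b_2)\big\}\frac{du}{u(1-u)}.$$

**Theorem 2.** *There are absolute constants $C,c>0$ such that, in the setting of Theorem 1, every directed $k$-NN graph satisfies*
$$\big|F(b_1,b_2)-e^{-\Lambda_0(b_1,b_2)}\big|\le Cb^{-2/5}+Ce^{-cb}(\Delta/n)^{1/20}\log k.$$

For bounded $k$, the two maxima are thus approximately independent at high thresholds, whatever the in-degrees.

**Remark 1.** Evaluating $\Lambda_0$ takes $O(nk+n\log n)$ time. Expanding $(A_{ij}-\gamma_i-\gamma_j)^2$ gives all $\mu_i$ from one pass over the edges. After sorting the $\mu_i$ and the $a_i^2$, running sums give the step functions $v_w$ and $v_d$.

Let $P_w$, $P_{\rm diff}$ and $P_M$ be the analytic $p$-values $1-e^{-\Lambda}$, evaluated at $(\max Z_w,\infty)$, $(\infty,\max|Z_{\rm diff}|)$ and $(\max M,\max M)$, respectively. A $p$-value is set to 1 if its maximum is below 1.

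**Theorem 3.** *(a) Along any sequence of graphs and ranges, each of these $p$-values converges to the uniform distribution whenever its maximum tends to infinity in probability.*

*(b) Consider directed $k$-NN graphs with $\Delta=o(n)$, $a\neq0$ and $\max_ia_i^2\to0$. Let $n_0=o(n)$ and $n_1\ge n/2$. Then $\{Z_w([nu])\}$ and $\{Z_{\rm diff}([nu])\}$, $0<u<1$, converge to independent Gaussian processes in finite dimensional distributions. Each of $P_w,P_{\rm diff},P_M$ is asymptotically uniform, and together they are asymptotically independent of these processes. If also $(\Delta/n)^{1/20}\log k$ is bounded, then $P_w$ and $P_{\rm diff}$ are asymptotically independent, and $\Lambda_0$ may replace $\Lambda$.*

The hypotheses of [1, Theorem 3] imply all the graph conditions in (b). Indeed, $\Delta^3\le\sum_e|A_e||B_e|$ gives $\Delta=o(\sqrt{nk})$, and the last condition in (1) gives $\sum_i(|D_i|-k)^2\ge cnk^2$. The Gaussian convergence in (b) also follows from [8]; the statements about the whole range are new. Theorems 2 and 3 are proved in Supplement C.

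## IV. Explicit Limits

**Corollary 1.** *Consider directed $k$-NN graphs with $k\le n^\beta$ for some $\beta<1$, $\Delta\le\sqrt{nk}$ and $\max_i a_i^2=n^{-1+o(1)}$. With $\ell=\log(n^3k)$, for every $y$,*
$$\mathsf P\Big(\sqrt{2\log\ell}\max_{2\le t\le n-2}M(t)\le2\log\ell+\tfrac12\log\log\ell-\tfrac12\log\pi+y\Big)\to\exp(-e^{-y}). \tag{3}$$

*Proof.* By (10) in Supplement C, $\sigma^2\asymp nk$. Also $\sum_j\tilde A_{ij}^2\le C\Delta$, so $\mu_i\le C/\sigma$. Thus $v_w(u)=1$ for $u(1-u)\ge C/\sigma$, and $v_w(u)=0$ for $u(1-u)<1/\sigma$. Similarly $v_d(u)=1$ for $u(1-u)\ge n^{-1+o(1)}$. Since $\phi_v(b)\le\phi_1(b)$ when $v\le1\le b$,
$$\Lambda_0(b,b)\sim b\phi_1(b)\{\log(nk)+2\log n\}.$$
At the threshold in (3) this tends to $e^{-y}$, and Theorem 2 applies. ∎

Extending the limiting Gaussian processes formally to the whole range would give $\ell=4\log n$. For fixed $k$, the correct value is asymptotic to $3\log n$.

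**Example 1.** Let $k=1$ and $0<\alpha<1/2$. Take $[n^{1-2\alpha}]$ stars with about $n^\alpha$ leaves each, where the leaves point to the center and the center to one leaf. Put the other nodes in mutual pairs. This graph satisfies (1). The centers have $a_i^2\sim n^{2\alpha-1}$ and carry all but $O(n^{-\alpha})$ of $|a|^2$. The same computation gives (3) with $\ell=(3-4\alpha)\log n$. Hence no normalization depending only on $n$ and $k$ is valid for all graphs satisfying (1).

**Example 2.** For a single star on all $n$ nodes and the untrimmed range, $\Lambda(\infty,b)\to0$ for fixed $b>1$. If the center has relative position $U$, then $\max|Z_{\rm diff}|^2$ is asymptotically $\max\{U/(1-U),(1-U)/U\}$. So $1-F(\infty,b)\to2/(1+b^2)$, and no bound of smaller order than $b^{-2}$ can hold in Theorem 1.

## V. Conclusion

One formula calibrates the max-type edge-count scan at high thresholds, for every graph and every range. Hubs, dominant eigenvalues and dependence between the two components all enter through the intensity $\lambda$.

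The bound is informative only for large $b$, and in Corollary 1 the critical values grow like $\sqrt{2\log\log n}$. We have not studied finite-sample accuracy. We have also not determined the best exponent in Theorem 1, which lies between $2/5$ and $2$.

## Supplement A. Gaussian Estimates

Throughout, $C$ and $c$ are positive constants that may depend only on a fixed integer $N$. We assume that $b$ exceeds a large absolute constant, since Theorems 1 and 2 are otherwise trivial. For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm.

Let $g(s)$ have $n$ independent stationary Ornstein–Uhlenbeck coordinates with covariance $e^{-|s-s'|/2}$. We use five standard facts.

- **(F1)** If events $E,E'$ depend on $g$ before $s$ and after $s+h$, respectively, then $|\mathsf{cov}(1_E,1_{E'})|\le e^{-h/2}$. For $h\le1$, $\mathsf P(E\cap E')\le\{\mathsf P(E)\mathsf P(E')\}^{1/2+h/10}$. The latter follows from the Markov property and hypercontractivity [15], which gives the exponent $1/(1+e^{-h/2})$.
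- **(F2)** The process $e^sQ_V(g(s))$ is a martingale. By Doob's inequality and hypercontractivity, the supremum of $|Q_V(g(s))|$ on a unit interval has $L^N$ norm at most $C\|V\|_F$. Its oscillation on an interval of length $h\le1$ has $L^N$ norm at most $C\sqrt h\|V\|_F$. The same bounds hold for $\mathbf v^Tg(s)$, with $|\mathbf v|$ in place of $\|V\|_F$.
- **(F3)** A nonzero Gaussian polynomial $X$ of degree at most two satisfies $\mathsf P(|X|\le x\|X\|_2)\le C\sqrt x$ [16].
- **(F4)** A smooth set of Gaussian measure $p\le1/2$ has Gaussian surface area at least $cp\sqrt{\log(1/p)}$ [17].
- **(F5)** If $T_B$ is the hitting time of an open set $B$ and $\alpha>0$, then $\alpha\mathsf Ee^{-\alpha T_B}$ is the minimum of $\frac12\mathsf E|\nabla\psi|^2+\alpha\mathsf E\psi^2$ over Gaussian Sobolev functions $0\le\psi\le1$ equal to 1 on $B$ [18, Chs. 2 and 4].

In Lemmas 1 and 2, $V\ne0$, $\operatorname{tr}V\ge0$ and $\|V\|_F^2\le2$. Write $Q=Q_V$, $f=f_V$ and $\Gamma=|\nabla Q|^2=|Vz|^2$. Diagonalizing shows $\mathsf Ee^{Q/2}\le C$. For $q>0$, $\Gamma$ is bounded away from zero on $\{Q\ge q\}$. With the Gaussian divergence $\operatorname{Div}\mathbf F=\operatorname{div}\mathbf F-z\cdot\mathbf F$, we have
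$$\operatorname{Div}(\Gamma^{-j}\nabla Q)=-2(Q+j\nu)\Gamma^{-j},\qquad \nu=\frac{z^TV^3z}{z^TV^2z}\in[-\sqrt2,\sqrt2]. \tag{4}$$

**Lemma 1.** *For $q\ge C$,*
$$f(q)\le Ce^{-q/2},\qquad |f'(q)|\le Ce^{-cq}f(q)^{1-1/N},\qquad \mathsf E[Q;Q>q]\le Cqf(q).$$
*The first two bounds also hold for $\phi_v$, $0<v\le1$.*

*Proof.* Let $\varphi$ be the $N(0,I_n)$ density and $f_j(q)=\int_{\{Q=q\}}\Gamma^{-j-1/2}\varphi\,dS$. The coarea formula gives $f_0=f$. The divergence theorem and (4) give $f_{-1}(q)=2\mathsf E[Q;Q>q]$ and
$$|f_j'+2qf_{j+1}|\le2\sqrt2(j+1)f_{j+1}.$$
So $f_{j+1}\le-f_j'\le4qf_{j+1}$ for $0\le j\le N$ and $q\ge2N+2$. In particular these $f_j$ decrease. Integrating over $[q,q+1]$ gives $f(q+1)\le\mathsf P(Q>q)$, and $f_{j+1}(q+1)\le f_j(q)$ for $j<N$. Thus $f_j(q)\le Ce^{-q/2}$ for $j\le N$ and large $q$. Hölder's inequality gives $f_1\le f^{1-1/N}f_N^{1/N}$, which proves the second bound.

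Let $\bar F=\mathsf P(Q>q)$. Jensen's inequality and $\mathsf Ee^{Q/2}\le C$ give $f_{-1}\le C\bar F\log(1/\bar F)$. By (F4) and Cauchy–Schwarz, $c\bar F^2\log(1/\bar F)\le ff_{-1}$. Hence $\bar F\le Cf$ for all large $q$, and
$$\mathsf E[Q;Q>q]=q\bar F(q)+\int_q^\infty\bar F\le(q+C)\bar F(q)\le Cqf(q).$$
The bounds for $\phi_v$ are direct. ∎

**Lemma 2.** *For $q\ge C$ and $0<h\le1$,*
$$\Big|\mathsf P\Big(\sup_{[0,h]}Q(g(s))>q\Big)-hqf(q)\Big|\le Cf(q).$$
*The same holds for $|\mathbf v^Tg(s)|$, $|\mathbf v|\le1$, with $\phi_{|\mathbf v|^2}$ in place of $f$.*

*Proof.* Let $B=\{Q>q\}$ and $K_\alpha=\alpha\mathsf Ee^{-\alpha T_B}$.

*Lower bound.* Take $\mathbf F=2(Q-\sqrt2)_+\nabla Q/\Gamma$. By (4),
$$\operatorname{Div}\mathbf F+|\mathbf F|^2=2\cdot1_{\{Q>\sqrt2\}}-4(Q-\sqrt2)_+(\sqrt2+\nu)/\Gamma\le2.$$
For $\psi$ as in (F5), the divergence theorem and $2\psi\nabla\psi\cdot\mathbf F\le|\nabla\psi|^2+\psi^2|\mathbf F|^2$ give
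$$2(q-\sqrt2)f(q)=\mathsf E[\operatorname{Div}(\psi^2\mathbf F);Q<q]\le\mathsf E|\nabla\psi|^2+2\mathsf E\psi^2.$$
Thus $K_1\ge(q-\sqrt2)f(q)$.

*Upper bound.* The function $Q$ increases along the flow $e^{\theta V}z$. Outside a proper subspace, each $z$ with $Q(z)<q$ is uniquely $e^{-\theta V}z_0$ with $\theta>0$ and $Q(z_0)=q$. Implicit differentiation gives $\nabla\theta=-e^{\theta V}Vz_0/\Gamma(z_0)$, so $|\nabla\theta|^2\le e^{2\sqrt2\theta}/\Gamma(z_0)$. Since $\operatorname{Div}(-\nabla Q)=2Q\le2q$, the Gaussian volume element is at most $e^{2q\theta}\Gamma(z_0)^{1/2}\varphi(z_0)\,dS\,d\theta$.

Put $\psi=e^{-2(q+\sqrt2)\theta}$ at these points, $\psi=1$ on $\{Q\ge q\}$, and $\psi=0$ elsewhere. This function is Lipschitz. Integrating over $\theta$ and using Lemma 1,
$$\tfrac12\mathsf E|\nabla\psi|^2\le(q+\sqrt2)f(q),\qquad \mathsf E\psi^2\le\mathsf P(Q>q)+\frac{f_{-1}(q)}{2q}\le Cf(q).$$
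So $K_1\le K_2\le(q+C)f(q)$.

*Inversion.* Let $H(h)=\mathsf P(T_B\le h)$. By stationarity, $H(h+x)-H(h)$ is the probability of a visit to $B$ in $[0,x]$ and none in $[-h,0]$. This decreases in $h$, so $H$ is concave. Hence $H(h)=H(0)+\int\min(x,h)\,m(dx)$ for a measure $m$ on $(0,\infty)$, and $K_\alpha=\alpha H(0)+\int(1-e^{-\alpha x})\,m(dx)$. For $h\le1$,
$$0\le\min(x,h)-h(1-e^{-x})\le C(e^{-x}-e^{-2x}).$$
Therefore $0\le H(h)-hK_1\le C(K_2-K_1)\le Cf(q)$.

For the linear form, let $r=q/|\mathbf v|$. Apply the result to $V=\sqrt2\mathbf v\mathbf v^T/|\mathbf v|^2$ at level $(r^2-1)/\sqrt2$, where the density is $\sqrt2\phi_1(r)/r$. Then use $r\phi_1(r)=q\phi_{|\mathbf v|^2}(q)$. ∎

Call $(V,\mathbf v)$ *admissible* if $V$ has zero diagonal, $\|V\|_F^2\le2$ and $|\mathbf v|\le1$. Write $M_{V,\mathbf v}(z)=\max(Q_V(z),|\mathbf v^Tz|)$, and take $b_1=b_2=b$ in $\lambda$.

**Lemma 3.** *For admissible $(V,\mathbf v)$, let $T=\sup_{[0,1]}M_{V,\mathbf v}(g(s))$ and $p=\mathsf P(T>b)$. Then $p\le e^{-b/3}$, and*

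*(a) $\mathsf P(|T-b|\le y)\le Cp/b+e^{-cb}y^{48}$ for $0\le y\le b/3$;*

*(b) $|p-\lambda(V,\mathbf v)|\le Cb^{-2/5}p$.*

*Proof.* Let $E_Q$ and $E_L$ be the events that $Q_V(g(s))$ and $|\mathbf v^Tg(s)|$, respectively, exceed $b$ on $[0,1]$. By Lemma 2, their probabilities $p_Q,p_L\le p$ equal $bf_V(b)$ and $b\phi_{|\mathbf v|^2}(b)$ up to factors $1+O(1/b)$. Lemma 1 now bounds $p$.

(a) Let $f$ be either density. By Lemma 1, $(qf(q))^{1/48}$ is $e^{-cb}$-Lipschitz on $[b/2,\infty)$. Young's inequality gives $|qf(q)-bf(b)|\le Ce^{-cb}\{bf(b)+|q-b|^{48}\}$ there. Apply Lemma 2 to each form at $q=b\pm y$.

(b) We may assume $V\neq0$ and $\mathbf v\ne0$. Put $X=\mathbf v^Tg/|\mathbf v|$ and $r=b/|\mathbf v|\ge b$. Decompose
$$Q(s):=Q_V(g(s))=\tfrac\alpha2(X(s)^2-1)+R(s),\qquad R(s)=X(s)L'(s)+Q'(s).$$
Here $L'$ and $Q'$ are centered linear and quadratic forms in the component $g'$ of $g$ orthogonal to $\mathbf v$. Let $\varsigma^2=r^2\mathsf{var}L'+\mathsf{var}Q'$, which is positive because $\operatorname{tr}V=0$. Let $s^*$ be the first maximizer of $|X|$ on $[0,1]$. Then
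$$p=p_Q+\mathsf P(E_L,\,Q(s^*)\le b)-\mathsf P(\mathcal B),\qquad \mathcal B=E_L\cap E_Q\cap\{Q(s^*)\le b\}.$$

By Lemma 2, $\mathsf P(|X(s^*)|>x\mid E_L)=(1+O(1/r))\,x\phi_1(x)/\{r\phi_1(r)\}$ for $x\ge r$. This is within $C/r$ of $\mathsf P(|X(0)|>x\mid|X(0)|>r)$, and both conditional laws are symmetric. The vector $g'(s^*)$ is standard normal and independent of $X$. Given it, $Q\le b$ restricts $X$ to at most two intervals. So the middle term equals the second term of $\lambda$, up to $Cp/b$.

It remains to bound $\mathsf P(\mathcal B)$. Put $h=r^{-1.9}$. We discard three events.

1. $E_L$ occurs and $Q(s)>b$ for some $s\in[0,1]$ with $|s-s^*|>h$. Partition $[0,1]$ into cells of length between $h/3$ and $h/2$. Some cell separates the two exceedances. By (F1) and $p_L\le e^{-r^2/3}$, the probability is at most $Ch^{-1}(p_Lp_Q)^{1/2+h/30}\le Cp/r$.
2. $|X(s^*)|>2r$, or $X$ changes by more than $r^{0.1}$ within time $h$ on $[0,1]$. The probability is at most $Cr\phi_1(2r)+Ch^{-1}e^{-cr^{2.1}}\le Cp/r$.
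3. $E_L$ occurs, the second event does not, and for some $s\in[0,1]$ with $|s-s^*|\le h$, either $|R(s)|>\varsigma r^{0.1}/4$ or $|R(s)-R(s^*)|>\varsigma r^{-0.8}$. Given $X$, (F2) bounds the $L^{10}$ norms of these two suprema by $C\varsigma$ and $C\varsigma r^{-0.9}$. So the probability is at most $Cp/r$.

On the rest of $\mathcal B$, $Q(s)>b$ for some $|s-s^*|\le h$, and there $(X(s)^2-1)/2\ge r^2/4$. This forces $\alpha\ge-\varsigma r^{-1.9}$. As $0\le X(s^*)^2-X(s)^2\le4r^{1.1}$, we get
$$b-3\varsigma r^{-0.8}\le Q(s^*)\le b.$$
Given $X$, on $E_L$, the polynomial $Q(s^*)$ has variance at least $\varsigma^2$. By (F3) the last event has conditional probability at most $Cr^{-2/5}$. ∎

**Lemma 4.** *Attach an admissible pair to each of finitely many intervals $[j,j+1]$, $j\in\mathbb Z$. Let $T_j$ be the supremum of the corresponding $M_{V,\mathbf v}(g(s))$ on that interval, and let $\Pi=\sum_j\mathsf P(T_j>b)$. Then*
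$$|\mathsf P(\text{all }T_j\le b)-e^{-\Pi}|\le C\Pi b^{-1/2}.$$

*Proof.* Let $h=b^{-1/2}$. Let $E_j$ be the exceedance event on $[j,j+1-h]$, and $q_j=\mathsf P(E_j)$. By Lemma 2, the exceedance probabilities of the omitted pieces sum to at most $Ch\Pi$. By telescoping,
$$\Big|\mathsf P\Big(\bigcap_jE_j^c\Big)-\prod_j(1-q_j)\Big|\le\sum_j\big|\mathsf{cov}(1_{E_j},1_{\cup_{i<j}E_i})\big|.$$
Call $i<j$ near $j$ if $j-i-1\le4\log(1/q_j)$. Without the near indices, the $j$th covariance is at most $q_j^2$ by (F1). Again by (F1), restoring a near index $i$ changes it by at most
$$2(q_iq_j)^{1/2+h/10}\le2(q_i+q_j)e^{-\sqrt b/30}e^{-h(j-i-1)/40}.$$
All these terms sum to at most $C\Pi/b$. Finally, $|\prod(1-q_j)-e^{-\sum q_j}|\le\sum q_j^2$. ∎

## Supplement B. Proof of Theorem 1

### B.1 Reductions

We first show that
$$\max|W_{ij}|\le4/\sigma,\qquad \sum_{i<j}|W_{ij}|\le16\sigma. \tag{5}$$
For distinct $i,j,l,m$, the integer $I=A_{ij}-A_{jl}+A_{lm}-A_{mi}$ is unchanged when $\tilde A$ replaces $A$. By the zero row sums, its average over $(l,m)$ is $\frac{n-1}{n-3}\tilde A_{ij}$. Now $|I|\le4$ gives the first bound. The inequality $|I|\le I^2\le4(\tilde A_{ij}^2+\tilde A_{jl}^2+\tilde A_{lm}^2+\tilde A_{mi}^2)$ gives the second.

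Put $\rho_i=\mu_i+a_i^2$, so that $\sum\rho_i\le3$. Multiply $W,W^u,Z_w$ by $b/b_1$ and $a,a^u,Z_{\rm diff}$ by $b/b_2$, keeping $\rho_i$ and $\sigma$ fixed. This makes both thresholds equal to $b$ and leaves $F$ and $\Lambda$ unchanged. It also preserves all upper bounds on the coefficients.

Removing an end candidate changes $F$ by at most $2/b^2$ by Chebyshev's inequality, and changes $\Lambda$ by at most $Ce^{-b/3}$ by Lemma 3. At a cost of $C/b$ we may therefore assume $b\le n_0\le n_1\le n-b$. If no candidate remains, we are done.

We may also assume $\Lambda\le\log b$. Otherwise, shrink the range until $\log b-1\le\Lambda\le\log b$. The theorem for the smaller range then bounds both $F$ and $e^{-\Lambda}$ for the original range by $Cb^{-2/5}$.

### B.2 Independent labels

Order the nodes by independent uniform variables $U_i$. Put
$$u(s)=\frac{e^s}{1+e^s},\qquad \varepsilon(s)=u(s)(1-u(s))\asymp e^{-|s|},\qquad \xi_i(s)=\frac{1_{\{U_i\le u(s)\}}-u(s)}{\sqrt{\varepsilon(s)}}.$$
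The process $\xi$ has the same covariance as $g$, and $e^{s/2}\xi_i(s)$ is a martingale. So on a unit interval, Doob's inequalities apply up to constants to linear forms and zero-diagonal quadratic forms in $\xi$. This remains true if some coordinates are replaced by those of an independent $g$.

A *block* is an interval $J=[j,j+1]$, $j\in\mathbb Z$. On it we write $\varepsilon=\varepsilon_J=\varepsilon(j)$ and $X^*=\sup_J|X|$. Always $\xi_i^*\le C/\sqrt\varepsilon$, and $\xi_i^*\le C\sqrt\varepsilon$ outside an event of probability $C\varepsilon$. Hence
$$\mathsf E(\xi_i^*)^N\le C\varepsilon^{1-N/2}\qquad(N\ge1). \tag{6}$$

We use Rosenthal's inequality and its bilinear version [19]. Let $(X_i,X_i')$ be independent pairs of centered variables, with variances at most 1 and bounded by $B$. If $V$ is symmetric with zero diagonal and rows $V_i$, then for $N\ge2$,
$$\begin{aligned}\|\mathbf v^TX\|_N&\le C(|\mathbf v|+B\max|v_i|),\\ \|X^TVX'\|_N&\le C(\|V\|_F+B\max|V_i|+B^2\max|V_{ij}|).\end{aligned} \tag{7}$$

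Define $s_0,s_1$ by $u(s_0)=n_0/n$ and $u(s_1)=n_1/n$. We consider only the blocks that meet $[s_0-1,s_1+1]$. They have $n\varepsilon\ge cb$. Let $t(s)=\#\{i:U_i\le u(s)\}$. By (7) with $N=4$, outside an event of probability $\sum_JC/(n\varepsilon_J)\le C/b$, we have $(t-nu)^*\le(n\varepsilon)^{3/4}$ on every block.

In that case, every candidate equals $t(s)$ for some $s\in[s_0-1,s_1+1]$, and $t(s)$ is a candidate for every $s\in[s_0+1,s_1-1]$. Also, by (2) and the zero sums of $a$ and of the rows of $W$,
$$M(t(s))=\{1+O((n\varepsilon)^{-1/4})\}\,M_{W,a}(\xi(s)). \tag{8}$$

### B.3 Exceptional blocks

Let $\omega(x)=(1+|\log x|)^{-2}$, with $\omega(0)=0$. Give each block the weight
$$\eta=\eta_J=\sum_i\rho_i\,\omega(\rho_i/\varepsilon)+\omega(\sigma\varepsilon)+\omega(n\varepsilon).$$
Since $\varepsilon_J\asymp e^{-|j|}$, we have $\sum_J\eta_J\le C$. Call $J$ *regular* if $\eta_J\le b^{-8}$ and $J\subset[s_0+1,s_1-1]$. At most $Cb^8$ blocks are not regular.

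We claim that on every block
$$\mathsf P\big(M_{W,a}(\xi)^*>b/2\big)\le C\eta/b+Cb^{-9}.$$
If $\sigma\varepsilon<1$, then (5) and (6) give $\mathsf E|Q_W(\xi)|\le C\sigma\varepsilon\le C\eta$, and only the linear form remains. In the remaining forms, assign each term that involves a node with $\rho_i>\varepsilon$ to one such node. The terms assigned to $i$ sum to $\xi_i$ times an independent factor of $L^2$ norm at most $\sqrt{\rho_i}$. So these terms have total $L^1$ norm at most $C\sum_{\rho_i>\varepsilon}\sqrt{\rho_i\varepsilon}\le C\eta$. The sum of the other terms has bounded $L^9$ norm by (5) and (7). Doob's inequalities prove the claim.

Summing over the blocks that are not regular gives
$$F=\mathsf P\Big(\sup_JM(t(s))\le b\text{ for all regular }J\Big)+O(1/b).$$

### B.4 Gaussian replacement

On a regular block, $\omega(x)\le\eta$ implies $\min(x,1/x)\le\eta^9$. So $n\varepsilon\ge\eta^{-9}$, and either $\sigma\varepsilon\le\eta^9$ or $\sigma\varepsilon\ge\eta^{-9}$.

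Let $H=\{i:\rho_i>\eta\varepsilon\}$. Obtain $(V_J,\mathbf v_J)$ from $(W,a)$ by setting to zero all entries with an index in $H$. If $\sigma\varepsilon<1$, set $V_J=0$. Define
$$T_J^\xi=M_{V_J,\mathbf v_J}(\xi)^*,\qquad T_J^g=M_{V_J,\mathbf v_J}(g)^*,\qquad p_J=\mathsf P(T^g_J>b),\qquad \delta=\delta_J=\eta^{1/48}.$$

**Lemma 5.** *For any set of regular blocks and any levels $x_J$,*
$$\mathsf P(\text{all }T_J^\xi\le x_J)\le\mathsf P(\text{all }T_J^g\le x_J+2\delta_J)+C/b,$$
*and likewise with $\xi$ and $g$ exchanged. For a single block, the error is $C\eta/b$.*

*Proof.* Cut each block into equal cells of length $h\asymp\delta^3$. Apply (7) with $X=\{\xi(s+h)-\xi(s)\}/\sqrt h$, $X'=\{\xi(s+h)+\xi(s)\}/2$ and $B=C/\sqrt{h\varepsilon}$. Since $\eta\le Ch$, this and Doob's inequality bound the $L^N$ norm of the oscillation of either form on a cell by $C\sqrt h$. For $g$, (F2) gives the same. With $N=198$, all oscillations in the block are at most $\delta$, except with probability $C\eta^2$.

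Take a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Let $\Phi$ be the product of $\chi((y-x_J)/\delta_J)$ over the blocks, their grid points, and the three values $y=Q_{V_J}(z)$ and $y=\pm\mathbf v_J^Tz$ at each grid point. It suffices to bound $|\mathsf E\Phi(\xi)-\mathsf E\Phi(g)|$.

Following Lindeberg's method (see [20]), replace the paths $\xi_i$ by $g_i$ one at a time. Each argument of $\chi$ is affine in the $i$th path. The Taylor terms of order at most two therefore have equal expectations. The remainder is at most $C\mathsf E(\sum_J\Xi_{iJ})^3$, where
$$\Xi_{iJ}=\delta_J^{-4}(\xi_i^*+g_i^*)\Big\{\Big(\sum_l(V_J)_{il}z_l\Big)^*+|(\mathbf v_J)_i|\Big\}$$
and $z$ is the current mixture of paths.

Put $y_{iJ}=(\rho_i/\varepsilon)1_{\{i\notin H\}}$ and $y_J=(\sigma\varepsilon)^{-1}1_{\{\sigma\varepsilon\ge1\}}$. Then $y_{iJ}\le\eta$ and $y_J\le\eta^9$. By independence, (5), (6) and Rosenthal's third-moment inequality,
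$$\mathsf E\Xi_{iJ}^3\le C\eta^{-1/4}\rho_i(y_{iJ}^{1/2}+y_J)\le C\rho_i(y_{iJ}^{1/4}+y_J^{1/4}).$$
The nonzero values of $y_{iJ}$ and $y_J$ vary geometrically with $|j|$ and are at most $b^{-8}$. By Minkowski's inequality, the total error is at most $Cb^{-2}\sum_i\rho_i$. For a single block, $y_{iJ}^{1/4}\le C\eta^{1/8}\omega(\rho_i/\varepsilon)$, so the error is at most $C\eta^{9/8}\le C\eta/b$. ∎

### B.5 Removing the nodes in $H$

We show that on a regular block, when (8) holds, the events $\{\sup_JM(t(s))>b\}$ and $\{T_J^\xi>b\}$ differ only on a set of probability at most
$$C(p_J+\eta)/b. \tag{9}$$

For $i\in H$, let $K_i=\sum_{l\notin H}W_{il}\xi_l$ if $\sigma\varepsilon\ge1$, and $K_i=0$ otherwise. Consider the quadratic form
$$Q_W(\xi)-Q_{V_J}(\xi)-\sum_{i\in H}\xi_iK_i.$$
Its $L^1$ norm is at most $C\sigma\varepsilon$ if $\sigma\varepsilon<1$, and at most $C|H|^2\varepsilon/\sigma$ otherwise. As $|H|\le3/(\eta\varepsilon)$, both bounds are at most $C\eta^7$. So its supremum is at most $\eta$, except with probability $C\eta^6$.

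In (8), $Cb(n\varepsilon)^{-1/4}\le\eta$. Outside that exceptional set, the two events can therefore differ only if
$$|T_J^\xi-b|\le Y+2\eta,\qquad Y=\sum_{i\in H}\xi_i^*(K_i^*+|a_i|).$$

Condition on the paths $\xi_i$, $i\in H$. They are independent of $T_J^\xi$ and of the $K_i$. By (5) and (7), $\|K_i^*\|_8\le C\sqrt{\rho_i}$. So the conditional $L^8$ norm of $Y$ is at most $C\zeta$, where $\zeta=\sum_{i\in H}\sqrt{\rho_i}\,\xi_i^*$.

If $\zeta\le b/100$, take $y=\sqrt{b\zeta}$. Then $Y>y$ has conditional probability at most $C\zeta^4/b^4$. By Lemmas 5 and 3(a),
$$\mathsf P(|T_J^\xi-b|\le y+2\eta)\le\mathsf P(|T_J^g-b|\le y+5\delta)+\frac{C\eta}b\le \frac{C(p_J+\eta)}b+\frac{C\zeta^4}{b^4}.$$
Since $\min(1,\zeta^4/b^4)\le\min(\zeta,\zeta^4)/b$, for every value of $\zeta$ the conditional probability of $|T_J^\xi-b|\le Y+2\eta$ is at most $C\{p_J+\eta+\min(\zeta,\zeta^4)\}/b$.

It remains to show $\mathsf E\min(\zeta,\zeta^4)\le C\eta$. For $x>\eta$ we have $x^{-1/2}\le C\eta^{-3/4}\omega(x)$, so
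$$\sum_{i\in H}\sqrt{\rho_i\varepsilon}\le C\eta^{1/4}.$$
Split $\zeta=\zeta_1+\zeta_2$ according to whether $\rho_i>\varepsilon$ or not. By (6), $\mathsf E\zeta_1\le C\eta$. Rosenthal's inequality for nonnegative terms gives
$$\mathsf E\zeta_2^4\le C\Big\{(\mathsf E\zeta_2)^4+\sum_{\rho_i\le\varepsilon}\rho_i^2/\varepsilon\Big\}\le C\eta.$$
As $\min(\zeta,\zeta^4)\le2\zeta_1+16\zeta_2^4$, this proves (9).

### B.6 Completion of the proof

Let $\Pi$ be the sum of $p_J$ over the regular blocks. Lemma 3(a) gives $\sum_J\mathsf P(|T_J^g-b|\le2\delta_J)\le C(1+\Pi)/b$. Combining B.3, (9), Lemma 5 and Lemma 4,
$$|F-e^{-\Pi}|\le C(1+\Pi)b^{-1/2}.$$

For $s$ in a regular block, $(W^{u(s)},a^{u(s)})$ differs from $(V_J,\mathbf v_J)$ only in entries with an index in $H$. Each row or coordinate that survives the truncation at $u(s)$ has squared norm at most $\min(\rho_i,C\varepsilon)$. So the squared Frobenius and Euclidean distances are at most $C\sum_{i\in H}\sqrt{\rho_i\varepsilon}\le C\eta^{1/4}$.

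By (F2), the Gaussian suprema for the two pairs differ by at most $\delta$, except with probability $C\eta^2$. Lemma 3 then gives
$$|\lambda(W^{u(s)},a^{u(s)})-p_J|\le C(p_J+\eta)b^{-2/5}.$$
Now $ds=du/\{u(1-u)\}$, and the other blocks contribute at most $Cb^8e^{-b/3}$ to $\Lambda$. Thus $|\Lambda-\Pi|\le C(1+\Pi)b^{-2/5}$. This implies $\Pi\le2\log b$ and $|e^{-\Lambda}-e^{-\Pi}|\le Cb^{-2/5}$, which proves Theorem 1. ∎

## Supplement C. Proofs of Theorems 2 and 3

### C.1 Proof of Theorem 2

*Spectral bounds.* The directed adjacency matrix has row sums $k$ and column sums at most $\Delta$. So $\|A\|\le2\sqrt{k\Delta}$ by Schur's test. Also $\gamma_i=\{|D_i|-k/(n-1)\}/(n-2)$, which gives
$$\|A-\tilde A\|_F\le C\sqrt{k\Delta},\qquad 2nk\le\|A\|_F^2\le4nk. \tag{10}$$
Hence $\|W^u\|^2\le\|W\|^2\le C\Delta/n$. This is trivial when $\Delta/n$ is not small.

Next write $\tilde A=B+B^T$, with $B_{ij}=(1_{\{(i,j)\in G\}}-\gamma_j)1_{\{i\neq j\}}$. The entries of $B$ are bounded, and its rows have $\ell^1$ norm at most $Ck$. Let $m_j=\min(|D_j|,n-1-|D_j|)$. As $\gamma_j$ is within $1/(n-2)$ of $|D_j|/(n-1)$, column $j$ has $\ell^1$ norm at most $2m_j+2$. Moreover,
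$$m_j\le2\sum_iB_{ij}^2\le4\sigma^2\mu_j+Ck.$$
Schur's test on the nodes with $\mu_j\le\varepsilon=u(1-u)$ gives $\|W^u\|^2\le C(k\varepsilon+k^2/\sigma^2)$. Now $W^u=0$ unless $1/\sigma\le\varepsilon$, and always $\|W^u\|^2\le2$. So $\|W^u\|^2\le Ck\varepsilon$. Together, the two bounds give
$$\int_0^1\|W^u\|^{1/10}\frac{du}{u(1-u)}\le C+C(\Delta/n)^{1/20}\log k. \tag{11}$$

*Comparison of intensities.* Rescale as in B.1. Let $(V,\mathbf v)$ be admissible, $v=\|V\|_F^2/2$, and $\lambda_0=b\phi_v(b)+b\phi_{|\mathbf v|^2}(b)$. Diagonalizing $V$ and applying Lindeberg's method gives, for smooth $\psi$,
$$|\mathsf E\psi(Q_V(g))-\mathsf E\psi(N(0,v))|\le C\|\psi'''\|_\infty\|V\|.$$
Take for $\psi$ a smooth probability density of width $\|V\|^{1/5}$ around $b$. Lemma 1 gives $|f_V(b)-\phi_v(b)|\le C\min(\|V\|^{1/5},e^{-b/2})$.

If $\mathbf v\ne0$, let $P$ be the projection orthogonal to $\mathbf v$, and $V'=PVP$. Then $Q_{V'}(g)$ is independent of $\mathbf v^Tg$, and $\|V-V'\|_F\le2\|V\|$. By the Cauchy–Schwarz and Chebyshev inequalities,
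$$\mathsf P\big(Q_V(g)>b\ \big|\ |\mathbf v^Tg|>b\big)\le Ce^{-b/4}+C\|V\|\,\mathsf P(|\mathbf v^Tg|>b)^{-1/2}.$$
These two estimates give $|\lambda-\lambda_0|\le e^{-cb}(\lambda_0+\|V\|^{1/10})$. Integrate, and use (11) and Theorem 1. ∎

### C.2 Proof of Theorem 3

(a) Let $T_n$ be the maximum and $F_n$ its distribution function. Since $\Lambda$ is continuous in the threshold, Theorem 1 bounds the jump of $F_n$ at $b$ by $Cb^{-2/5}$. If $T_n\to\infty$ in probability, the largest jump tends to zero, so $F_n(T_n)$ is asymptotically uniform. By Theorem 1, the $p$-value differs from $1-F_n(T_n)$ by $o_P(1)$.

(b) By C.1, $\|W\|\to0$, so $\max_i\rho_i\to0$. Fix finitely many times $s$. The count $t(s)$ is independent of the ordering, and $t(s)/n\to u(s)$. By (2) and the covariances below it, $Z_w([nu(s)])$ and $Z_{\rm diff}([nu(s)])$ differ by $o_P(1)$ from $Q_W(\xi(s))$ and $a^T\xi(s)$.

Lindeberg replacement of $\xi$ by $g$ at these times has error $O(\sum\rho_i^{3/2})\to0$. As in C.1, replacing $W$ by $PWP$ makes the two Gaussian forms independent, with vanishing $L^2$ error. After diagonalization, Lyapunov's theorem gives independent Gaussian limits with covariances $e^{-|s-s'|}$ and $e^{-|s-s'|/2}$. These are almost surely unbounded above on $s<0$. So all three maxima diverge, and (a) applies.

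For fixed $\epsilon>0$, the maxima over $[\epsilon n,(1-\epsilon)n]$ are bounded in probability, by Doob's inequality and (8). Let $\epsilon=\epsilon_n\to0$ slowly enough. With probability tending to one, the overall maxima are then determined by the $\sigma$-field $\mathcal F$ generated by the variables $U_i1_{\{U_i\notin[2\epsilon,1-2\epsilon]\}}$.

Replace each $U_i$ outside $[2\epsilon,1-2\epsilon]$ by a fresh uniform variable on that interval. The resulting labels are independent of $\mathcal F$. Their standardized indicators $\xi_i'(s)$ satisfy $\mathsf E\xi_i(s)\xi_i'(s)\to1$. Replacing $\xi$ by $\xi'$ therefore changes both forms by $o(1)$ in $L^2$. This proves that the $p$-values are asymptotically independent of the processes.

Under the last condition in (b), the error in Theorem 2 tends to zero as $b\to\infty$. So the proof of (a) also applies to $\Lambda_0$. Since $\Lambda_0(b_1,b_2)=\Lambda_0(b_1,\infty)+\Lambda_0(\infty,b_2)$, we have $F(b_1,b_2)-F(b_1,\infty)F(\infty,b_2)\to0$ whenever both thresholds diverge. Hence $P_w$ and $P_{\rm diff}$ are asymptotically independent. ∎
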